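# Formality and Jordan blocks in free abelian covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadima and Suciu showed that 1-formality forbids Jordan blocks of size greater than one, at the eigenvalue 1, in the monodromy on the first homology of an infinite cyclic cover. We treat $\mathbb Z^r$-covers in every homological degree $q$. Suppose that formality, and finiteness of the Betti numbers of the cover, hold through degree $q+c-1$. If $c\ge r$, all such blocks have size one. If $c<r$, their largest possible size is $b^{1/c+o(1)}$, where $b$ is the sum of the Betti numbers of the base through degree $q$. For $c=1$ and $c=r-1$ we give explicit bounds which are attained.

## 1. Introduction

A map of commutative differential graded algebras (CDGAs) is an *$n$-equivalence* if it is bijective on $H^{\le n}$ and injective on $H^{n+1}$. A space $X$ is *$n$-formal* if some CDGA has $n$-equivalences to both $A_{PL}(X)$ and $(H^*(X;\mathbb Q),0)$. Formal spaces are $n$-formal for all $n$, and $X$ is 1-formal exactly when $\pi_1X$ is. Coefficients are complex unless stated otherwise.

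Let $X$ be a connected CW complex, $\nu\colon\pi_1X\twoheadrightarrow\mathbb Z^r$ an epimorphism, and $Y$ the corresponding cover. Let $I$ be the augmentation ideal of $\Lambda=\mathbb C[\mathbb Z^r]$. Let $U_q\subset H_q(Y)$ consist of the elements killed by a power of $I$. This is the simultaneous generalized eigenspace for the eigenvalue 1. Put
$$\ell_q=\min\{\ell\ge 0: I^\ell U_q=0\}.$$
This is the largest size of a Jordan block of a deck transformation on $U_q$.

### Previous results

**Rank one.** Papadima and Suciu [PS] proved that $\ell_1\le1$ if $r=1$, $\pi_1X$ is finitely presented and 1-formal, and $b_1(Y)<\infty$. Their main theorem transfers this to quotient groups. Kohno–Pajitnov [KP], Pajitnov [P] and Budur–Liu–Wang [BLW] obtained $\ell_q\le 1$ for all $q$ when $r=1$ and $X$ is formal. They also obtained semisimplicity for compact Kähler manifolds. Suciu [S1] describes the present state of the rank one theory, including the Massey product description of Jordan blocks by Liu, Maxim and Wang.

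**Higher rank.** Aprodu, Farkas, Papadima, Raicu and Weyman [AFPRW] treat degree one and the maximal free abelian cover. Their vanishing theorem gives $\ell_1\le b_1(X)-3$ when $X$ is 1-formal, $r=b_1(X)\ge3$ and $b_1(Y)<\infty$. This is the best higher rank bound from formality known to me. Hodge-theoretic bounds for algebraic maps to $(\mathbb C^*)^r$ appear in [EHMW].

### New results

**Theorem A.** Let $q,c,r\ge1$ and $n=q+c-1$. Suppose that $X$ is $n$-formal with finite $n$-skeleton, and that $b_p(Y)<\infty$ for $p\le n$. Write $b_p=b_p(X)$ and $b=b_0+\dots+b_q$.

1. If $c\ge r$, then $\ell_q\le1$.
2. If $c<r$, then, with a constant $C_r$ depending only on $r$,
$$\ell_q^{\,c}\le C_r\, b\,(\log_2 2b)^{r-1}.$$
3. If $c=1<r$, then $\ell_q\le\delta_q:=b_q-2b_{q-1}+3b_{q-2}-\cdots$.
4. If $c=r-1$, then
$$\binom{\ell_q+r-2}{r-1}\le\beta_q:=\dim\frac{H^q(X)}{\nu^*H^1(\mathbb Z^r)\cdot H^{q-1}(X)}.$$

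Part (1) holds under much weaker finiteness assumptions.

**Theorem B.** Let $X$ be $(q+r-1)$-formal with finite $(q+r-1)$-skeleton. Suppose that the localization $H_{q+i}(Y)_I$ has Krull dimension at most $i$ for $1\le i<r$. Then $\ell_q\le1$.

For $r=1$ the dimension condition is empty, and we recover the bounds $\ell_q\le1$ quoted above.

**Theorem C.** For all $q,\ell\ge1$ and $1\le c<r$, there is a pair $(X,\nu)$ satisfying the hypotheses of Theorem A with
$$\ell_q=\ell,\qquad b\le 2^r+\binom{\ell+c-1}{c}.$$
These examples give equality in (3) when $r=2$, and in (4) for every $r\geq 2$. For $q=1$ they can be taken to be closed nilmanifolds.

Thus the threshold $c=r$ and the exponent $1/c$ are both optimal. I do not know whether the logarithm in (2) is needed for $2\le c\le r-2$.

**Corollary D.** Let $1\to N\to G\to\mathbb Z^r\to1$ and $1\to K\to\pi\to G\to1$ be exact. Suppose that $b_1(N),b_1(K)<\infty$ and that $\pi$ is finitely generated and 1-formal. Then the Jordan blocks on the generalized 1-eigenspace of $\mathbb Z^r$ in $H_1(N)$ have size at most $1$ if $r=1$, and at most $b_1(\pi)-2$ if $r\ge2$.

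The main theorem of [PS] is the case $r=1$ with $\pi$ finitely presented.

**Corollary E.** If $X$ is a compact Kähler manifold and $b_p(Y)<\infty$ for $p\le q+r-1$, then $\mathbb Z^r$ acts on $H_q(Y)$ through a finite group. In particular, a $C^\infty$ fibration of a compact Kähler manifold over a torus, with connected fiber, has finite monodromy on complex homology.

The main work is Theorem A(2), which occupies Sections 4–6.

## 2. Linearization

Let $S=\mathbb C[x_1,\dots,x_r]$ and $\mathfrak m=(x_1,\dots,x_r)$. Identify the completions $\widehat\Lambda$ and $\widehat S$ by $t_i=e^{x_i}$. A *linear complex* is a graded complex $L$, in homological degrees $\ge0$, with $L_p$ a finite sum of copies of $S(-p)$.

Comparisons of the following kind are known; see [DPS, BLW, S2]. We prove the version we need.

**Proposition 1.** If $X$ is $n$-formal with finite $n$-skeleton, there is a linear complex $L$ such that, for $p\le n$,
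$$\operatorname{rank}L_p=b_p,\qquad \widehat{H_p(L)}\cong\widehat{H_p(Y)},\qquad \dim H_p(L)_p=\beta_p .$$

*Proof.* For a CDGA $B$ with 1-cocycles $\omega_1,\dots,\omega_r$, put $B[z]=B\otimes\mathbb C[z_1,\dots,z_r]$, with $|z_i|=0$ and $dz_i=\omega_i$. This is a complex of $S$-modules through $x_i=\partial/\partial z_i$. An $n$-equivalence $B\to B'$ induces an $n$-equivalence $B[z]\to B'[z]$, as one sees by filtering its cone by degree in $z$.

Let $A=A_{PL}(X)\otimes\mathbb C$, and choose $n$-equivalences $A\leftarrow B\to H=H^*(X)$. Choose $\omega_i\in B$ whose images in $A$ represent the components of $\nu$. On $Y$ these images have primitives $\phi_i$ with $t_k^*\phi_i=\phi_i+\delta_{ik}$. Substituting $\phi_i$ for $z_i$ and integrating gives equivariant maps
$$A\otimes\mathbb C[z]_{<e}\longrightarrow\big(C_*(Y)/I^eC_*(Y)\big)^*.$$
On successive quotients these are the de Rham map of $X$ tensored with the isomorphisms $\mathbb C[z]_e\cong(I^e/I^{e+1})^*$ given by finite differences. Hence they are quasi-isomorphisms. For $p\le n$ we obtain
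$$H^p(H[z])^*\cong H^p(A[z])^*\cong\varprojlim_e H_p\big(C_*(Y)/I^eC_*(Y)\big)\cong\widehat{H_p(Y)}.$$
For the last step, use cellular chains, replace $C_{n+1}(Y)$ by a finitely generated free summand with the same image, and apply exactness of completion.

Replacing $H$ by $H^{\le n}\oplus\sum_i\omega_iH^n$ does not change $H^{\le n}(H[z])$. The graded dual of the resulting complex is the required $L$. Finally, $H_p(L)_p$ is dual to $H^p/\sum_i\omega_iH^{p-1}$. This has dimension $\beta_p$, since both maps from $B$ induce ring isomorphisms through degree $n$. ∎

## 3. Linear complexes

From now through Section 6, complexes are graded and lie in homological degrees $\ge0$. Maps and homotopies are homogeneous, possibly of nonzero degree. An element of internal degree $e$ and homological degree $p$ has **weight** $e-p$.

We write $K(f)$ for a Koszul complex and $F_\Omega$ for the minimal free resolution of a module $\Omega$. The latter is generated in weights at most the regularity $\operatorname{reg}\Omega$.

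The next lemma is a standard local cohomology argument in the style of [GLP].

**Lemma 2.** Let $F$ be a complex of finitely generated free $S$-modules, generated in weights $\le\rho$. If $\dim H_{q+i}(F)\le i$ for $1\le i<r$, then $H^0_{\mathfrak m}(H_q(F))$ vanishes in weights $>\rho$.

*Proof.* Let $B_p\subset F_p$ be the boundaries and $C_p=F_p/B_p$. Fix an internal degree $e>q+\rho$. We show that $H^i_{\mathfrak m}(C_{q+i})_e=0$ for $i=r,\dots,0$.

For $i=r$, this is a quotient of $H^r_{\mathfrak m}(F_{q+r})_e=0$. For $i<r$, the module $H^i_{\mathfrak m}(C_{q+i})$ embeds in $H^{i+1}_{\mathfrak m}(B_{q+i})$. The latter is a quotient of $H^{i+1}_{\mathfrak m}(C_{q+i+1})$, because the kernel $H_{q+i+1}(F)$ of $C_{q+i+1}\to B_{q+i}$ has dimension at most $i+1$.

The case $i=0$ proves the lemma, since $H_q(F)\subset C_q$. ∎

**Proof of Theorems B and A(1).** Completion preserves local dimension and the submodule supported at the maximal ideal. By Proposition 1, $U_q\cong H^0_{\mathfrak m}(H_q(L))$. By Lemma 2 this lies in weight zero, so $\mathfrak m$ kills it. ∎

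Through the end of Section 6, fix $1\le c<r$ and a linear complex $L$ such that
$$H_p(L)\text{ has finite length for }p\le q+c-1. \tag{H}$$
Put $M=H_q(L)$ and $b=\sum_{p\le q}\operatorname{rank}L_p$. Subscripts on $M$ and its quotients denote weights. If $M\neq0$, let $j$ be its top weight. Let $\tau\ge0$ be the least bound for the weights of all $H_p(L)$ with $p<q$. In Theorem A we have $M\cong U_q$, and so $\ell_q\le j+1$.

**Lemma 3.**

(a) Let $F$ be a complex of finitely generated free modules, generated in weights $\le\rho$, whose homology modules all have dimension $\le c$. Then $H_p(L\otimes F)$ vanishes in weights $>\rho$ for $p\le q$.

(b) If $\operatorname{reg}\Omega\le\rho$, the natural map $M\otimes\Omega\to H_q(L\otimes\Omega)$ is injective in weights $>\tau+\rho+1$.

(c) $M$ is generated in weights $\le\tau+1$.

*Proof.* (a) Away from $\mathfrak m$, the complex $L$ is exact through degree $q+c-1$, and hence so is $L\otimes F$. In all degrees, the homology of $L\otimes F$ has dimension $\le c$. Thus $\dim H_{p+i}(L\otimes F)\le i$ for $p\le q$ and $i\ge1$. Apply Lemma 2.

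(b) This is an edge map of the spectral sequence $\operatorname{Tor}_s(H_t(L),\Omega)\Rightarrow H_{s+t}(L\otimes\Omega)$. Its kernel is filtered by subquotients of $\operatorname{Tor}_{i+1}(H_{q-i}(L),\Omega)$ with $i\ge1$. These lie in internal degrees at most $(q-i+\tau)+(i+1+\rho)$.

(c) Apply (b) to $\Omega=\mathbb C$. ∎

**Proof of Theorem A(3).** As in [AFPRW], we pass to vector bundles. Sheafifying and twisting $L$ gives an exact sequence on $\mathbb P^{r-1}$,
$$0\to\mathcal N\to\mathcal O^{a}\to\mathcal O(1)^{b_q}\to\cdots\to\mathcal O(q+1)^{b_0}\to0,$$
and $M_w$ embeds in $H^1(\mathcal N(w-1))$. The dual sequence shows that the bundle $\mathcal E=\mathcal N^\vee$ is 0-regular, with determinant $\mathcal O(\delta_q)$. In particular $\delta_q\ge0$.

We may assume $\mathcal E\ne0$. In characteristic zero, exterior powers of 0-regular bundles are 0-regular [L, §1.8]. Hence
$$\mathcal N\cong\big(\textstyle\bigwedge^{\operatorname{rank}\mathcal E-1}\mathcal E\big)(-\delta_q)$$
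is $\delta_q$-regular. Therefore $M_w=0$ for $w\ge\delta_q$. ∎

**Proof of Theorem A(4).** We may assume $M\ne0$ and $j\ge1$. Let $f$ be any nonzero form of degree $j$. The module $M/fM$ embeds in $H_q(L\otimes K(f))$, which vanishes in weight $j$ by Lemma 3(a). So $fM_0=M_j$.

For $0\ne u\in M_j^*$, the map $S_j\to M_0^*$ given by $f\mapsto u\circ f$ is therefore injective. Hence $\binom{j+r-1}{r-1}\le\dim M_0=\beta_q$. ∎

## 4. Primes defined in low degree

Here is the plan for Theorem A(2). We find a functional $u$ on $M$ whose annihilator agrees with a prime $\mathfrak p$ through degree about $j/\log j$. The Hilbert function of $S/\mathfrak p$ then bounds the size of $Su$ from below. Hypothesis (H) gives an upper bound whose growth exponent is smaller by $c$.

We write $x\lesssim y$ if $x\le Cy$ with $C$ depending only on $r$. Logarithms have base 2. All ideals are homogeneous.

We use two standard theorems.

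* **Kawamata–Viehweg vanishing** [L, §§9.1, 9.4]. Let $\mu\colon P'\to P$ be a birational morphism of smooth projective varieties. Let $\Delta$ be an ample $\mathbb Q$-divisor on $P'$ whose fractional part has simple normal crossing support. Then $\mathcal O(K_{P'}+\lceil\Delta\rceil)$ has no higher cohomology and no higher direct images.
* **Skoda's theorem**, in the global form of Ein and Lazarsfeld [L, §9.6], applied to $\mathbb P^{r-1}$. If $\mathfrak a\subset S$ is generated in degrees $\le d$, then every form of degree $\ge rd$ that is a section of the twisted multiplier ideal $\mathcal J(\tilde{\mathfrak a}^{\,r})$ belongs to $\mathfrak a$.

**Lemma 4.** Let $\mathfrak a\subset J$ be ideals, with $\mathfrak a$ generated in degrees $\le d$, where $d\geq1$. Put $\rho=rd$ and suppose that $\mathfrak m^\rho\not\subset J$. Then there are a minimal prime $\mathfrak p$ of $\mathfrak a$ and ideals $\mathfrak b'\subset\mathfrak b$, generated in degree $\rho$ and of regularity $\le\rho$, such that
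$$\mathfrak b\not\subset J,\qquad \mathfrak p\mathfrak b\subset\mathfrak b'\subset J.$$

*Proof.* If $\mathfrak a=0$, take $\mathfrak b=\mathfrak m^\rho$ and $\mathfrak b'=0$. Otherwise we use the familiar tie-breaking argument.

Take a log resolution $\mu\colon P'\to P=\mathbb P^{r-1}$ by blow-ups over $V(\mathfrak a)$, with $\mathfrak a\mathcal O_{P'}=\mathcal O(-E)$. Let $H$ be the pulled-back hyperplane class. Then $dH-E$ is nef, and $H$ minus a suitable effective exceptional $\mathbb Q$-divisor is ample. So there is a $\mathbb Q$-divisor $G\ge rE$, supported on $E$, with $(\rho+1)H-G$ ample. After a small general increase of its coefficients, $\lfloor\lambda G\rfloor$ jumps by one prime divisor at a time as $\lambda$ runs through $[0,1]$.

For rational $\lambda\in[0,1]$ put
$$\mathcal J_\lambda=\mu_*\mathcal O(K_{P'/P}-\lfloor\lambda G\rfloor),\qquad \mathfrak b_\lambda=\bigoplus_{e\ge\rho}H^0(\mathcal J_\lambda(e)).$$
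If $\lambda>0$ and $e+r\ge\rho+1$, then $(e+r)H-\lambda G$ is ample, so $\mathcal J_\lambda(e)$ has no higher cohomology. Thus $\mathcal J_\lambda$ is $\rho$-regular. It follows that $\mathfrak b_\lambda$ is generated in degree $\rho$ and has regularity $\le\rho$.

We have $\mathfrak b_0=\mathfrak m^\rho\not\subset J$, while $\mathfrak b_1\subset\mathfrak a\subset J$ by Skoda's theorem. Let $\mathfrak b'$ be the first of these ideals contained in $J$, and let $\mathfrak b$ be the preceding one. Their defining divisors differ by one component $E_0$ of $E$. The prime ideal of $\mu(E_0)$ multiplies $\mathfrak b$ into $\mathfrak b'$, and it contains a minimal prime of $\mathfrak a$. ∎

For an integer $d\geq1$, call a prime $\mathfrak p\ne\mathfrak m$ **$d$-bounded** if it is minimal over an ideal generated in degrees $\le d$. Parts (b) and (c) of the next lemma are close to results of Chardin and Philippon [CP].

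**Lemma 5.** Let $\mathfrak p$ be $d$-bounded of height $k$. Put $R=S/\mathfrak p$, $s=r-k-1$ and $\rho=rd$.

(a) There are an $R$-module $\Omega$ with $\operatorname{reg}\Omega\le\rho$ and maps $R\to\Omega\to R$, of degrees $\rho$ and $0$, whose composite is multiplication by a form $g\notin\mathfrak p$.

(b) There are forms $f_1,\dots,f_k\in\mathfrak p$ and a chain map $F_R\to K(f_1,\dots,f_k)$ which in homological degree zero is multiplication by a form $g'\notin\mathfrak p$ of degree $\le r\rho$.

(c) We have $\dim R_e\lesssim(\deg R)\,e^s$ for $e\ge1$, and $(\deg R)\,e^s\lesssim\dim R_e$ for $e\ge2\rho$.

*Proof.* (a) Apply Lemma 4 to an ideal exhibiting $d$-boundedness, with $J=\mathfrak p$. The minimal prime it provides lies in $\mathfrak p$, so it equals $\mathfrak p$. Take $\Omega=\mathfrak b/\mathfrak b'$ and $g\in\mathfrak b_\rho\setminus\mathfrak p$.

(b) Since $\mathfrak b'S_{\mathfrak p}=\mathfrak pS_{\mathfrak p}$, we can choose $f_1,\dots,f_k\in\mathfrak b'_\rho$ forming a regular system of parameters of $S_{\mathfrak p}$. Let $T\subset R$ be a Noether normalization by linear forms. Duality gives
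$$\operatorname{Ext}^k_S(R,S)\cong\operatorname{Hom}_T(R,T)(k).$$
The field trace is a nonzero element of degree $-k$ in this torsion-free $R$-module of rank one. Represent it by a cocycle in $(F_R^\vee)^k$, and send the generator of $(K(f)^\vee)^k$ to that cocycle.

This extends to a chain map $K(f)^\vee\to F_R^\vee$, because the $f_i$ kill $\operatorname{Ext}^k_S(R,S)$ and $\operatorname{Ext}^{<k}_S(R,S)=0$. Its dual $F_R\to K(f)$ has degree $k\rho-k$.

After localizing at $\mathfrak p$, both complexes resolve the residue field. The map is nonzero on $\operatorname{Ext}^k$, so it is not null-homotopic. Hence it is nonzero on $H_0$, which means that $g'\notin\mathfrak p$.

(c) The $e$-th Veronese image of $\operatorname{Proj}R$ is a nondegenerate variety of degree $(\deg R)e^s$. Its degree exceeds its codimension, so $\dim R_e\le(\deg R)e^s+s$.

Regularity is the same over $S$ and over $T$, so $\Omega$ is generated over $T$ in degree $\rho$. Its image in $R$ is a nonzero ideal, of $T$-rank $\deg R$. Thus $R$ contains a copy of $T(-\rho)^{\deg R}$, which gives the lower bound. ∎

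**Lemma 6.** Let $\mathfrak p\ne\mathfrak m$ be prime, and let $A\ge2$ and $D\ge A^r$ be integers. There are an integer $d$ with $D/(2A^r)\le d\le D/A$ and a $d$-bounded prime $\mathfrak p'\subset\mathfrak p$ that agrees with $\mathfrak p$ in degrees $\le Ad$.

*Proof.* Let $\kappa(e)$ be the least height of a prime between $(\mathfrak p_{\le e})$ and $\mathfrak p$. This function is nondecreasing, with values in $\{0,\dots,r-1\}$. So $\kappa(d)=\kappa(Ad)$ for some $d=A^i\lfloor D/A^r\rfloor$ with $0\le i<r$. A prime realizing $\kappa(Ad)$ is then minimal over $(\mathfrak p_{\le d})$. ∎

## 5. A rank estimate

Let $T=\mathbb C[y_1,\dots,y_t]\subset S$, where $t\geq1$ and the $y_i$ are independent linear forms. A complex $F$ of free $S$-modules is also free over $T$. For a form $h$, write
$$\operatorname{rk}_T(h\mid F)\le B$$
if multiplication by $h$ is $T$-linearly homotopic to a chain map $\theta$ with $\sum_{p\le q}\operatorname{rank}_T\theta(F_p)\le B$.

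**Lemma 7.**

(a) Let $V$ be a graded submodule of rank $\le B$ in a free $T$-module generated in weights $\ge0$. Then $\dim V_w\le B(w+1)^{t-1}$. For $t'\le t$, the elements of $V$ of weight $\le w$ generate a $\mathbb C[y_1,\dots,y_{t'}]$-module of rank at most $B(w+1)^{t-t'}$.

(b) If $\operatorname{rk}_T(h\mid F)\le B$, then $\operatorname{rk}_T(h^2\mid F\otimes K(f))\le4B$ for every form $f$.

*Proof.* (a) Projection onto at most $B$ suitable coordinates is injective on $V$. Now count monomials.

(b) Write $\theta=h-\partial\sigma-\sigma\partial$. On $(F\otimes K(f))_p=F_p\oplus F_{p-1}$, the homotopy $\operatorname{diag}(\sigma,-\sigma)$ changes $h$ to
$$\begin{pmatrix}\theta&f\sigma-\sigma f\\0&\theta\end{pmatrix}=\Theta+Z,$$
where $\Theta=\operatorname{diag}(\theta,\theta)$ and $Z^2=0$. The square is $\Theta(\Theta+Z)+Z\Theta$. Its rank is at most twice that of $\Theta$. ∎

For general linear forms $y_1,\dots,y_r$ and $k<r-c$, put $T_k=\mathbb C[y_1,\dots,y_{r-c-k}]$.

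**Proposition 8.** There are integers $A_k$, depending only on $r$, with the following property. Let $\mathfrak p$ be $d$-bounded of height $k<r-c$, and let $R=S/\mathfrak p$. Then there is a form $h\notin\mathfrak p$ of degree $\le A_kd$ such that, for general $y$,
$$\operatorname{rk}_{T_k}(h\mid L\otimes F_R)\le A_k\,b\deg R.$$

*Proof.* We use minimal models of complexes. A complex $F$ of finitely generated free $S$-modules is $T$-linearly homotopy equivalent to a minimal complex of free $T$-modules. The space of generators of the latter in homological degree $p$ is
$$H_p(F\otimes_T\mathbb C)=H_p\big(F\otimes K(y_1,\dots,y_t)\big).$$

We argue by induction on $k$. Let $k=0$. By Lemma 3(a), $H_p(L\otimes_{T_0}\mathbb C)$ lies in weight zero for $p\le q$. Its dimension is therefore at most $\operatorname{rank}L_p$, and $h=1$ works.

Let $k>0$. We may assume that $d$ is the least integer for which $\mathfrak p$ is $d$-bounded. Put $A=\max(2r,A_0,\dots,A_{k-1})$.

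*Step 1: a smaller prime.* We find a prime $\mathfrak p'\subsetneq\mathfrak p$, of height $k'$, and a form $h'\notin\mathfrak p$ of degree $\lesssim d$, such that $R'=S/\mathfrak p'$ satisfies
$$\operatorname{rk}_{T_{k'}}(h'\mid L\otimes F_{R'})\lesssim b\deg R',\qquad d^{k-k'}\deg R'\lesssim\deg R. \tag{5.1}$$
If $d\le A^r$, take $\mathfrak p'=0$ and $h'=1$.

Otherwise apply Lemma 6 with $D=d-1$. It gives a $d'$-bounded prime $\mathfrak p'\subset\mathfrak p$ agreeing with $\mathfrak p$ through degree $Ad'$, where $d'<d\lesssim d'$. Minimality of $d$ gives $\mathfrak p'\ne\mathfrak p$.

Induction supplies $h'\notin\mathfrak p'$ of degree $\le Ad'$ satisfying the first inequality. Since the primes agree in this degree, $h'\notin\mathfrak p$. The second inequality follows by applying Lemma 5(c) to $\dim R'_{Ad'}=\dim R_{Ad'}$.

*Step 2: from $R'$ to $R$.* Take $\Omega,g,f,g'$ from Lemma 5 for $\mathfrak p$. Consider
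$$F_R\longrightarrow K(f)\longrightarrow F_{R'}\otimes K(f)\longrightarrow F_R .$$
The second map comes from $S=(F_{R'})_0$, and the third lifts $S/(\mathfrak p',f)\to R$. The composite induces $g'$ on $R$, so it is homotopic to multiplication by $g'$.

Tensor these maps with $L$. By (5.1) and $k$ applications of Lemma 7(b),
$$\operatorname{rk}_{T_{k'}}\big((h')^{2^k}\mid L\otimes F_{R'}\otimes K(f)\big)\lesssim b\deg R'.$$
Hence multiplication by $g'(h')^{2^k}$ on $L\otimes F_R$ is $T_{k'}$-homotopic to a map $\theta$ of total rank $\lesssim b\deg R'$ in homological degrees $\le q$. The degree of $\theta$ is $\lesssim d$.

*Step 3: from $T_{k'}$ to $T_k$.* Multiplication by $g$ on $L\otimes F_R$ factors up to homotopy through $L\otimes F_\Omega$, with the second map of degree zero.

For general $y$, the homology of $F_\Omega\otimes K(y_1,\dots,y_{r-c-k})$ has dimension $\le c$. By Lemma 3(a), the minimal $T_k$-model of $L\otimes F_\Omega$ is generated in weights $\le rd$ in homological degrees $\le q$. So $g$ is $T_k$-homotopic to a map $\eta$ whose image in those degrees lies in the $T_k$-span of elements of weight $\le rd$.

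In those degrees, the image of $\theta\eta$ lies in the $T_k$-span of elements of $\operatorname{im}\theta$ of weight $\lesssim d$. By Lemma 7(a) and (5.1), its total $T_k$-rank is
$$\lesssim b\,d^{k-k'}\deg R'\lesssim b\deg R.$$
Thus $h=gg'(h')^{2^k}$ works. ∎

**Corollary 9.** Let $\mathfrak p$ be $d$-bounded, $R=S/\mathfrak p$ and $s=\dim R-1$. There is a form $h\notin\mathfrak p$ of degree $\lesssim d$ such that, for $w>\tau+1$, the map
$$h\colon(M/\mathfrak pM)_w\to(M/\mathfrak pM)_{w+\deg h}$$
is zero if $s<c$, and has rank $\lesssim b\,(\deg R)(w+\deg h+1)^{s-c}$ if $s\ge c$.

*Proof.* Take $\Omega$ and $g$ from Lemma 5(a). Multiplication by $g$ on $(M\otimes R)_w$ factors through $(M\otimes\Omega)_{w+rd}$. By Lemma 3(b), this space embeds in $H_q(L\otimes\Omega)$.

If $s<c$, the latter vanishes in that weight by Lemma 3(a). So $h=g$ works.

Suppose that $s\ge c$. By naturality, the same embedding shows that $g$ kills the kernel of $M\otimes R\to H_q(L\otimes R)$ in weights $>\tau+1$. Let $h_1$ be given by Proposition 8, and put $h=gh_1$. The rank in question is then at most the rank of $h_1$ on the weight $w$ part of $H_q(L\otimes F_R)$. Proposition 8 and Lemma 7(a) give the bound. ∎

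## 6. Proof of Theorem A(2)

We first prove that, under (H) and with $M\neq0$,
$$j\lesssim \tau+1+\big(b(\log 2b)^{r-1}\big)^{1/c}. \tag{6.1}$$
We may assume that $j>4(\tau+2)$ and that $j$ exceeds any given constant depending on $r$. Put $D=\lfloor\varepsilon j/\log j\rfloor$, where $\varepsilon>0$ is small and depends only on $r$.

The ring $S$ acts on $M^*=\bigoplus_w M_w^*$, lowering the weight $w$. By Lemma 3(c),
$$0\ne u\in M_w^*,\quad w-e\ge\tau+1\quad\Longrightarrow\quad S_eu\ne0. \tag{6.2}$$

**Claim.** There are a nonzero homogeneous $u\in M^*$ of weight $\ge j/2$ and a prime $\mathfrak p\ne\mathfrak m$ contained in $\operatorname{ann}u$, such that $\mathfrak p$ and $\operatorname{ann}u$ agree in degrees $\le D$.

Start with $0\ne u\in M_j^*$. Apply Lemma 4 to $J=\operatorname{ann}u$ and $\mathfrak a=(J_{\le2D})$; its hypothesis holds by (6.2). We obtain a form $g$ of degree $2rD$ such that $u'=gu$ is nonzero and is killed by a prime $\mathfrak p\supset\mathfrak a$. By (6.2), $\mathfrak p\ne\mathfrak m$.

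If $\operatorname{ann}u'$ agrees with $\mathfrak p$ through degree $D$, we stop. Otherwise some form of degree $D$ outside $\mathfrak p$ kills $u'$. Put $R=S/\mathfrak p$. By Macaulay's theorem, $\dim R_e/\dim S_e$ is nonincreasing, so $\dim R_{2D}\le2^{r-1}\dim R_D$. As $R$ is a domain,
$$\dim S_{2D}u'\le\dim R_{2D}-\dim R_D\le(1-2^{1-r})\dim R_{2D}\le(1-2^{1-r})\dim S_{2D}u.$$
Now repeat the procedure with $u'$.

Initially $\dim S_{2D}u\le(2D+1)^r$, so $\lesssim\log j$ such decreases would make this dimension zero. Each step lowers the weight by $2rD$. For small $\varepsilon$, all weights involved in that many steps remain $\ge j/2$. By (6.2), the steps remain valid and the dimension remains positive. So the procedure stops, which proves the claim.

Let $A$ be an integer exceeding by at least $2r$ the constant in the degree bound of Corollary 9. Lemma 6 gives a $d$-bounded prime $\mathfrak p'\subset\operatorname{ann}u$ that agrees with $\operatorname{ann}u$ through degree $Ad\le D$. Here $j/\log j\lesssim d$.

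Put $R'=S/\mathfrak p'$, $s=\dim R'-1$ and $e=2rd$. Let $h$ be given by Corollary 9 for $\mathfrak p'$. Since $e+\deg h\le Ad$ and $h\notin\mathfrak p'$, we have $S_ehu\cong R'_e$.

The space $S_ehu$ lies in the image of the transpose of
$$h\colon (M/\mathfrak p'M)_w\to(M/\mathfrak p'M)_{w+\deg h},$$
where $w$ is the weight of $u$ minus $(e+\deg h)$. We have $w\ge j/2-D\geq j/4>\tau+1$. Corollary 9 and Lemma 5(c) now give $s\ge c$ and
$$(\deg R')\,(j/\log j)^s\lesssim\dim R'_e\lesssim b\,(\deg R')\,j^{s-c}.$$
Thus $j^c\lesssim b(\log j)^{r-1}$. This implies $\log j\lesssim\log 2b$, and (6.1) follows.

Finally we prove $j^c\lesssim b(\log 2b)^{r-1}$, for all $q$ at once, by descending induction on $c$. For each $p<q$, the homology of $L$ has finite length through degree $p+(c+1)-1$. If $c+1=r$, Lemma 2 gives $\tau=0$. Otherwise the induction hypothesis gives $\tau^{c+1}\lesssim b(\log 2b)^{r-1}$. In both cases (6.1) gives the desired bound.

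The induction has fewer than $r$ steps, so the constant depends only on $r$. Since $\ell_q\le j+1$, Theorem A(2) follows. ∎

## 7. Proof of Theorem C

For $q=1$ the construction gives lattices in jet groups. These are known examples of quadratically presented nilpotent groups; see [Y]. They include the Heisenberg groups, whose partial formality was determined by Măcinic [M].

Suppose first that $r=c+1$. In this section $S$ has rational coefficients. Let
$$Q=(S/\mathfrak m^\ell)(\ell-1),$$
which lies in degrees $1-\ell,\dots,0$. The commuting operators $\exp((\ell-1)!\,x_i)$ preserve the lattice spanned by the monomials. They define a unipotent action of $\mathbb Z^r$ on the dual lattice $V$.

Let $X$ be the Borel construction of this action on a functorial $K(V,q)$. It has finite type, and for $q=1$ it is homotopy equivalent to a closed nilmanifold. Its $\mathbb Z^r$-cover is $Y\simeq K(V,q)$. So all Betti numbers of $Y$ are finite, and $\ell_q=\ell$.

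The space $X$ is a twisted Eilenberg–MacLane space over a torus, with unipotent action and zero $k$-invariant. Its Sullivan model is
$$\mathcal M=\textstyle\bigwedge(w_1,\dots,w_r)\otimes\bigwedge Q,\qquad dw_i=0,\qquad dv=\sum_iw_i\,(x_iv).$$
Here $\bigwedge$ denotes the free graded-commutative algebra, $|w_i|=1$, and $Q$ is placed in cohomological degree $q$.

Extend the grading of $Q$ to a second grading of $\mathcal M$, called *grade*, in which the $w_i$ have grade zero. All grades are $\le0$, and $d$ raises grade by one. The part of $H^{p+kq}(\mathcal M)$ with $k$ factors from $Q$ is a direct summand of $H^p(\mathfrak t;Q^{\otimes k})$. Here $\mathfrak t$ is the abelian Lie algebra spanned by the $x_i$.

**Claim.** $H^p(\mathfrak t;Q^{\otimes k})$ lies in grade zero for $p\le r-k$.

This is clear for $k=0$. Let $k\ge1$, and let $F$ be the minimal resolution of the finite length $S$-module $Q'=(Q^{\otimes(k-1)})^*$. By induction, $F_p$ is generated in degree $p$ for $p\le r-k+1$.

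For $p\le r-k$, the grade $e$ part of $H^p(\mathfrak t;Q^{\otimes k})=\operatorname{Ext}_S^p(Q',Q)$ is therefore the cohomology of
$$Q_{e-1}^{\operatorname{rank}F_{p-1}}\to Q_e^{\operatorname{rank}F_p}\to Q_{e+1}^{\operatorname{rank}F_{p+1}}.$$
If $e<0$, this complex is unchanged when $Q$ is replaced by $S(\ell-1)$. Since $\operatorname{Ext}^p_S(Q',S)=0$ for $p<r$, the claim follows.

If $k\ge1$ and $p+kq\le q+c$, then $p\le r-k$. Hence $H^{\le q+c}(\mathcal M)$ lies in grade zero. Killing the negative grades and taking cohomology classes in grade zero defines a CDGA map $\mathcal M\to H^*(\mathcal M)$. It is an isomorphism on cohomology through degree $q+c$. So $X$ is $(q+c-1)$-formal.

The model also gives $b_p=\binom rp$ for $p<q$, and
$$b_q=\binom rq+\beta_q,\qquad \beta_q=\dim Q_0=\binom{\ell+c-1}{c}.$$
This is equality in Theorem A(4). When $r=2$ it gives $\delta_q=\ell$, which is equality in A(3).

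For $r>c+1$, multiply the example of rank $c+1$ by a torus of dimension $r-c-1$. This preserves partial formality, the homotopy type of $Y$, and $\ell_q$. It gives $b\le2^r+\binom{\ell+c-1}{c}$. ∎

## 8. Proofs of the corollaries

**Corollary D.** We follow the reduction in [PS]. The group $\Gamma=\ker(\pi\to\mathbb Z^r)$ is an extension of $N$ by $K$, so $b_1(\Gamma)<\infty$. The equivariant surjection $H_1(\Gamma)\to H_1(N)$ is surjective on generalized 1-eigenspaces. Apply Theorem A(1) or A(3), with $q=c=1$, to a $K(\pi,1)$ with finite 1-skeleton. ∎

**Corollary E.** By [PS2, Theorem 3.6], the union of the supports of $H_p(Y)$ for $p\le q$ is the set of characters $\chi$ of $\mathbb Z^r$ with $H_p(X;\mathbb C_\chi)\ne0$ for some $p\le q$. By hypothesis this set is finite.

By Wang's theorem [W], the jump loci of a compact Kähler manifold are finite unions of torsion translates of subtori. Hence our finite set consists of torsion characters, and some finite index subgroup of $\mathbb Z^r$ acts unipotently on $H_q(Y)$.

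The corresponding finite cover of $X$ is compact Kähler, hence formal [DGMS]. By Theorem A(1), the subgroup acts trivially. For a fibration over a torus, $Y$ is homotopy equivalent to the compact fiber, so the hypothesis holds for every $q$. ∎
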